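\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Cartier}{\mathscr{C}}
\newcommand{\Mbar}{\overline{M}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
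\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Separating Newton and Hodge polygons]{Separating the Newton and Hodge polygons of multiplicative character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a multiplicative character sum on $\PP^n$ over a finite field of
characteristic $p$, ramified along a normal crossings divisor. We study whether
the Hodge lower bound for its Newton polygon is attained when the divisor is
generic. Blache recently proved that it is when $n=1$. We show that this fails
for every $n\geq 2$ and every $p$. When the divisor consists of sufficiently many
hyperplanes, for almost all characters no choice of the hyperplanes attains the
bound. For lines in the plane and $p$ odd, we give explicit families in which the
gap is a positive proportion of the degree of the $L$-function.
\end{abstract}

\maketitle

\section{Introduction}

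Let $\F_q$ be a field with $q=p^a$ elements. By a theorem of Mazur, the Newton
polygon of a smooth complete intersection over $\F_q$ lies on or above its Hodge
polygon \cite{Maz72,Maz73}. Mazur conjectured that the two polygons are
generically equal, and Illusie proved this \cite{Ill90}. There is a similar lower
bound for multiplicative character sums, which we now recall.

Let $f=(f_1,\ldots,f_r)$ be forms in $\F_q[x_0,\ldots,x_n]$ of degrees
$d_1,\ldots,d_r$, defining hypersurfaces $D_1,\ldots,D_r$ in $\PP^n$. We call $f$
\emph{transversal} if the $D_i$ are smooth and $D=\sum D_i$ has simple normal
crossings. An \emph{exponent over $\F_q$} is a vector $\alpha\in(0,1)^r$ such that
$(q-1)\alpha\in\Z^r$ and such that its \emph{weight} $\sum d_i\alpha_i$ is an
integer. With $\omega$ the Teichm\"uller character, extended by $\omega(0)=0$, set
\[
S_k=\sum_{x\in\PP^n(\F_{q^k})}\ \prod_{i=1}^r\omega(f_i(x))^{(q^k-1)\alpha_i},
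\qquad
L(T,f,\alpha)=\exp\Big(\sum_{k\geq1}S_k\frac{T^k}{k}\Big).
\]
Every sum $\sum_x\chi_1(f_1(x))\cdots\chi_r(f_r(x))$ over $\PP^n$ with non-trivial
multiplicative characters $\chi_i$ has this form. For transversal $f$, the
function $L(T,f,\alpha)^{(-1)^{n+1}}$ is a polynomial \cite{Kat02,Dol}. We write
$N$ for its degree and $\NP(f,\alpha):[0,N]\to\R$ for its Newton polygon, with the
valuation of $q$ normalized to be $1$.

Let $\alpha^{(t)}$ be the vector of fractional parts of $p^t\alpha$, and let $w_t$
be its weight. For an integer $w>0$ put
\[
h^i(w)=\dim H^{n-i}\big(\PP^n,\Omega^i(\log D)(-w)\big),
\qquad\text{so that}\qquad h^0(w)=\binom{w-1}{n},
\]
and let $H_w$ be the convex polygon starting at the origin whose side of slope $i$
has horizontal length $h^i(w)$. The \emph{Hodge polygon} is the average
\[
\HP(\alpha)=\frac1a\big(H_{w_0}+H_{w_1}+\cdots+H_{w_{a-1}}\big).
\]
It depends on $f$ only through the degrees. Dollarhide proved that
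$\NP(f,\alpha)\geq\HP(\alpha)$ \cite{Dol}; see also the work of Adolphson and
Sperber \cite{AS93,AS11}. The analogue of Mazur's conjecture is the following.

\begin{Question}\label{question}
Fix $p$, $n$, the degrees and the exponent $\alpha$. Does
$\NP(f,\alpha)=\HP(\alpha)$ hold for generic $f$?
\end{Question}

The earlier results on this question that we know of concern the projective line,
where $\HP(\alpha)$ is a piece of the $\mu$-ordinary polygon of a Shimura variety.
\begin{itemize}
\item Bouw showed that the side of slope zero is generically attained when $p$ is
large \cite{Bou}.

\item Lin, Mantovan and Singhal showed that the whole polygon is generically
attained when there are at most five branch points and $p$ is large \cite{LMS}.

\item Blache recently removed both restrictions \cite{Bla}. Thus the answer is
positive for $n=1$, and abelian covers of $\PP^1$ of degree prime to $p$ are
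generically $\mu$-ordinary.
\end{itemize}

We answer Question~\ref{question} in the negative for every $n\geq2$ and every $p$.

\begin{Example}\label{ex:intro}
Take $16$ lines in $\PP^2$ over a finite extension of $\F_9$, no three of them
concurrent, and let $\alpha=(1/8,\ldots,1/8)$. The Hodge polygon predicts ten
reciprocal roots of slope $1/2$. There are never more than seven; see
Example~\ref{ex:half}.
\end{Example}

Our main result is that, once there are enough hypersurfaces of low degree, almost
every exponent gives a counterexample.

\begin{Theorem}\label{thm:main}
Fix a prime $p$ and integers $n\geq2$ and $B\geq0$. There is an integer
$r_0=r_0(p,n,B)$ with the following property. Let $r\geq r_0$, and let
$d_1,\ldots,d_r$ be positive integers prime to $p$ with $\sum_{d_i\geq n}d_i\leq B$.
Then there is an $\epsilon>0$ such that, for a proportion of the exponents $\alpha$
over $\F_{p^a}$ which tends to $1$ as $a\to\infty$, the inequality
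\[
\max\big(\NP(f,\alpha)-\HP(\alpha)\big)\geq\epsilon
\]
holds for every transversal $f$ of these degrees over every finite extension of
$\F_{p^a}$.
\end{Theorem}

The case $B=0$ includes arrangements of hyperplanes. There we can also say which
abelian covers violate the higher-dimensional version of Blache's theorem. Call an
abelian cover $\mu$-ordinary if the Newton and Hodge polygons agree for every
character of its Galois group.

\begin{Corollary}\label{cor:covers}
Let $n\geq2$ and $r\geq r_0(p,n,0)$, and let $m\geq r/n$ be prime to $p$. For
transversal linear forms $f_1,\ldots,f_r$, the cover of $\PP^n$ obtained by
adjoining $m$th roots of the ratios $f_i/f_j$ is never $\mu$-ordinary.
\end{Corollary}

For particular exponents the polygons are much further apart.

\begin{Theorem}\label{thm:lines}
Let $p$ be odd, $w\geq2$ and $r=w(p^2-1)$, and let every entry of $\alpha$ be
$1/(p^2-1)$. For any $r$ transversal linear forms on $\PP^2$ over a finite extension
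of $\F_{p^2}$, the value of $\NP(f,\alpha)-\HP(\alpha)$ at $\binom{pw-1}{2}$ is at
least
\[
\frac12\binom{p-1}{2}\binom{w+1}{2}.
\]
\end{Theorem}

Here $N=\binom{r-2}{2}$, so for fixed $p$ the gap is at least a constant times $N$.

The Hodge bound treats the $q$-power Frobenius as a composite of $a$ semilinear
maps and estimates each one separately. We show that consecutive maps interact.
Using the Cartier operator, we express their interaction as a morphism from a
complex built out of $\OO(-w),\ldots,\OO(-w-n+1)$ to a Frobenius pushforward of a
line bundle. When the entries of $\alpha$ are small, that pushforward has summands
$\OO(-w-n)$, and the morphism cannot reach them. This gives the extra divisibility
in Theorem~\ref{thm:gap}, from which the results above follow.

\begin{Remark}
\begin{enumerate}
\item For additive sums on tori, generic equality under a congruence condition on
$p$ was conjectured by Adolphson and Sperber \cite{AS89}. Wan proved that
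conjecture in dimensions at most three and disproved it in higher dimensions
\cite{Wan93,Wan04}. For improved lower bounds in the additive setting, see for
instance \cite{Ren}.

\item We do not determine the generic Newton polygon. We also do not decide whether
generic equality holds when all the degrees are at least $n$.
\end{enumerate}
\end{Remark}

\section{\texorpdfstring{$L$}{L}-functions and Kummer Covers}\label{sec:background}

This section recalls standard facts in the form we need. From now on $f$ is
transversal and the degrees $d_i$ are prime to $p$.

\subsection{Kummer Covers}\label{ss:covers}

Choose $m$ prime to $p$ with $m\alpha\in\Z^r$. Neither polygon changes if we enlarge
$\F_q$ or change coordinates. We may therefore assume that $\F_q$ contains the
$md_i$th roots of unity for all $i$, and that the union of $D$ with the coordinate
hyperplanes has simple normal crossings.

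\begin{Definition}
Let $X\subset\PP^{n+r}$ be given by the equations
\[
y_i^{md_i}=f_i(z_0^m,\ldots,z_n^m),\qquad i=1,\ldots,r,
\]
and define $\pi:X\to\PP^n$ by $x_j=z_j^m$. Let
$G=(\mu_m^{n+1}\times\prod_i\mu_{md_i})/\mu_m$ act on $X$ by scaling the coordinates.
\end{Definition}

The monomial $\eta_t=\prod_iy_i^{md_i\alpha_i^{(t)}}$ has degree $mw_t$. The group
$G$ acts by pullback on the function $\eta_t/z_j^{mw_t}$ through a non-trivial
character $\theta_t$, which does not depend on $j$. We have
$\theta_{t+1}=\theta_t^p$ and $\theta_a=\theta_0$. We identify $\theta_t$ with its
Teichm\"uller lift.

\begin{Lemma}\label{lem:cover}
The variety $X$ is a smooth complete intersection of dimension $n$, and
$X/G=\PP^n$. The $\theta_t$-eigenspace of $\pi_*\Omega_X^\bullet$ is a complex $K_t$
with terms
\[
K_t^i\simeq\Omega^i(\log D)(-w_t).
\]
\end{Lemma}

\begin{proof}
Over the chart $x_j\neq0$, we obtain $X$ by extracting roots of order prime to $p$
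of the functions $x_l/x_j$ and $f_i/x_j^{d_i}$. These cut out a simple normal
crossings divisor. Hence $\pi$ is given \'etale locally by $t_l=u_l^{e_l}$, where
$t_1,\ldots,t_n$ are coordinates on $\PP^n$ and $p\nmid e_l$. This proves the first
sentence.

The functions $\eta_t/z_j^{mw_t}$ are local generators of $K_t^0$, so
$K_t^0\simeq\OO(-w_t)$. In one variable, the eigenspace of $1$-forms for the
character of $u_l^c$ is generated by $u_l^c\,dt_l/t_l$ if $0<c<e_l$, and by $dt_l$
if $c=0$. For $\theta_t$ the first case occurs exactly along the $D_i$. Taking
products gives the description of $K_t^i$.
\end{proof}

\subsection{\texorpdfstring{$L$}{L}-functions}

Let $W=W(\F_q)$, and let $M_t$ be the $\theta_t$-eigenspace of
$H^n_{\mathrm{cris}}(X/W)$. The absolute Frobenius induces injective semilinear maps
$\varphi:M_t\to M_{t+1}$.

We use the following facts about smooth complete intersections
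\cite[Th\'eor\`eme 1.5]{Del}, applied to $X$ and to a lift of $X$ to $W$. The
crystalline cohomology is torsion-free and the Hodge spectral sequence degenerates
at $E_1$. For $i+j<n$, the group $H^j(X,\Omega_X^i)$ is zero if $i\neq j$ and is
spanned by a power of the hyperplane class if $i=j$. Together with duality, this
shows that $G$ acts trivially on the cohomology outside the middle degree. Therefore
\begin{equation}\label{eq:vanishing}
H^j(\PP^n,K_t^i)=0\quad\text{for }i+j\neq n,
\end{equation}
and $M_t$ is a free $W$-module with $\Mbar_t:=M_t/pM_t=H^n(\PP^n,K_t)$. We write
$\bar y$ for the reduction of $y\in M_t$.

\begin{Proposition}\label{prop:lfunction}
We have $L(T,f,\alpha)^{(-1)^{n+1}}=\det(1-T\varphi^a\mid M_0)$.
\end{Proposition}

\begin{proof}
Let $\Phi$ be the $q^k$-power Frobenius of $X$. The Lefschetz trace formula for the
maps $g^{-1}\Phi$ gives
\[
(-1)^n\Tr(\varphi^{ak}\mid M_0)
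=\frac1{|G|}\sum_{g\in G}\theta_0(g)\cdot\#\{P\in X(\overline{\F}_q):\Phi(P)=gP\}.
\]
The points $P$ above a given $x\in\PP^n(\F_{q^k})$ contribute the average of
$\theta_0$ over a coset of the inertia group at $x$. This is zero if $x\in D$. If
$x\notin D$, choose $j$ with $x_j\neq0$. When $\Phi(P)=gP$, the value $\theta_0(g)$
is the Teichm\"uller lift of
\[
(\eta_0/z_j^{mw_0})(P)^{q^k-1}=\prod_if_i(x)^{(q^k-1)\alpha_i}.
\]
So the right side is $S_k$.
\end{proof}

\subsection{Frobenius and the Cartier Operator}

Let $F$ be the absolute Frobenius of $\PP^n$. Then $F_*K_t$ is a complex of coherent
sheaves with $\OO$-linear differential. Taking eigenspaces in the Cartier
isomorphism for $X$ gives $\OO$-linear isomorphisms
\begin{equation}\label{eq:cartier}
\Cartier:\HH^i(F_*K_{t+1})\xrightarrow{\ \sim\ }K_t^i.
\end{equation}
Pushing forward by $F$ changes cohomology groups only by a Frobenius twist of the
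scalars. This affects neither subspaces nor dimensions, so we suppress it.

The space $\Mbar_t$ has a decreasing Hodge filtration $\Fil^i=H^n(K_t^{\geq i})$ and
an increasing conjugate filtration $\Conj_i=H^n(\tau_{\leq i}K_t)$. By
\eqref{eq:vanishing} and \eqref{eq:cartier} these groups inject into $\Mbar_t$, and
\[
\Fil^i\Mbar_t/\Fil^{i+1}\Mbar_t=H^{n-i}(K_t^i),\qquad
\Cartier:\Conj_i\Mbar_{t+1}/\Conj_{i-1}\Mbar_{t+1}\xrightarrow{\ \sim\ }H^{n-i}(K_t^i).
\]

\begin{Theorem}[Mazur]\label{thm:mazur}
The subspace $\Fil^i\Mbar_t$ is the reduction of
$\{z\in M_t:\varphi z\in p^iM_{t+1}\}$. If $\varphi z=p^iy$, then
$\bar y\in\Conj_i\Mbar_{t+1}$, and $\Cartier(\bar y)$ is the class of $\bar z$ in
$H^{n-i}(K_t^i)$.
\end{Theorem}

\begin{proof}
The corresponding statement holds for any smooth proper variety with torsion-free
crystalline cohomology and degenerate Hodge spectral sequence
\cite[Theorem 8.26]{BO}. As $p\nmid|G|$, we may take eigenspaces.
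\end{proof}

In particular $\varphi:\Mbar_t\to\Mbar_{t+1}$ has kernel $\Fil^1$, image $\Conj_0$
and rank $h^0(w_t)$.

As in \cite{Kat79}, we estimate Newton polygons using the elementary divisors of
iterates of $\varphi$. Let $\psi$ be an injective semilinear map between free
$W$-modules of rank $N$. Let $\rho_j(\psi)$ be the number of its elementary divisors
which divide $p^j$. For an integer $0\leq\ell\leq N$, the exponent of the largest
power of $p$ dividing $\bigwedge^\ell\psi$ is
\begin{equation}\label{eq:nu}
\nu_\ell(\psi)=\sum_{j\geq0}\max\big(0,\ell-\rho_j(\psi)\big).
\end{equation}

\begin{Lemma}\label{lem:nu}
We have:
\begin{enumerate}
\item $\nu_\ell(\psi'\psi)\geq\nu_\ell(\psi')+\nu_\ell(\psi)$;
\item $\nu_\ell(\varphi\mid M_t)=H_{w_t}(\ell)$;
\item $a\cdot\NP(f,\alpha)(\ell)\geq\nu_\ell(\varphi^a\mid M_0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first is clear from the description by exterior powers. Theorem~\ref{thm:mazur}
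gives $\rho_j(\varphi\mid M_t)=h^0(w_t)+\cdots+h^j(w_t)$, which proves the second.
By Proposition~\ref{prop:lfunction}, the left side of the third is the $p$-adic
valuation of an eigenvalue of $\bigwedge^\ell\varphi^a$.
\end{proof}

Together these three statements recover the bound $\NP(f,\alpha)\geq\HP(\alpha)$.

\section{Small Exponents}\label{sec:small}

For the rest of the paper $n\geq2$, and $s\geq1$ is the least integer with $p^s>n$.

\begin{Definition}
A vector $\alpha\in(0,1)^r$ is \emph{small} if $\alpha_i<p^{-s}$ for all $i$. For an
integer $w>0$, define
\begin{equation}\label{eq:gamma}
\gamma(w)=\binom{p^s-1}{n}\binom{w+n-1}{n}
-\sum_{i:\,d_i\geq n}\left(\binom{w+d_i-1}{n}-\binom{w-1}{n}\right).
\end{equation}
\end{Definition}

If $\alpha$ is a small exponent of weight $w$, then $\alpha^{(t)}=p^t\alpha$ and
$w_t=p^tw$ for $0\leq t\leq s$.

\subsection{Pushing Forward by Frobenius}

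It is classical that the Frobenius pushforward of a line bundle on $\PP^n$ is a sum
of line bundles \cite{Har}. We need to know when the most negative summand first
appears.

\begin{Lemma}\label{lem:pushforward}
For $t\geq0$, the sheaf $F^t_*\OO(-p^tw)$ is a direct sum of line bundles
$\OO(-w-j)$ with $0\leq j\leq n$. The bundle $\OO(-w-n)$ occurs $\binom{p^t-1}{n}$
times; in particular, it does not occur for $t<s$. The $p$th power map
$\OO(-w)\to F_*\OO(-pw)$ is a split injection.
\end{Lemma}

\begin{proof}
By the projection formula we may take $w=0$. The ring $\F_q[x_0,\ldots,x_n]$ is free
over its subring of $p^t$th powers, on the monomials $x^c$ with $0\leq c_l<p^t$.
Hence $F^t_*\OO$ has one summand $\OO(-j)$ for each such monomial of degree $jp^t$.
This forces $0\leq j\leq n$, and the monomial $1$ gives the splitting. Replacing each
$c_l$ by $p^t-1-c_l$ matches the monomials having $j=n$ with all monomials of degree
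$p^t-n-1$, and there are $\binom{p^t-1}{n}$ of those.
\end{proof}

\begin{Corollary}\label{cor:injective}
If $\alpha$ is small, then $\Conj_0\Mbar_t\cap\Fil^1\Mbar_t=0$ for $1\leq t\leq s$.
\end{Corollary}

\begin{proof}
We have $\eta_t=\eta_{t-1}^p$. So the map $\Mbar_{t-1}/\Fil^1\to\Mbar_t/\Fil^1$
induced by $\varphi$ is the $p$th power map
$H^n(\OO(-w_{t-1}))\to H^n(\OO(-pw_{t-1}))$. It is injective by
Lemma~\ref{lem:pushforward}, and $\Conj_0\Mbar_t=\varphi\Mbar_{t-1}$.
\end{proof}

\subsection{Separating the Polygons}

The next proposition follows a class through $s$ applications of $\varphi/p$ and
restricts where it can end up.

\begin{Proposition}\label{prop:key}
Let $\alpha$ be a small exponent of weight $w$. There are subspaces
$V_t\subset\Mbar_t$ for $0\leq t\leq s$ such that:
\begin{enumerate}
\item\label{key1} $V_0=\Mbar_0$, and $\Conj_0\Mbar_t\subset V_t$ for all $t$;
\item\label{key2} if $t<s$, and $z\in M_t$ and $y\in M_{t+1}$ satisfy
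$\bar z\in V_t$ and $\varphi z=py$, then $\bar y\in V_{t+1}$;
\item\label{key3} the image of $V_s$ in $\Mbar_s/\Fil^1$ has dimension at most
$h^0(p^sw)-\gamma(w)$.
\end{enumerate}
\end{Proposition}

We prove this in Section~\ref{ss:keyproof}, after drawing its consequences.

\begin{Lemma}\label{lem:divisors}
Let $\alpha$ be a small exponent of weight $w$, and let
$\psi=\varphi^{s+1}:M_0\to M_{s+1}$. Then
\[
\rho_j(\psi)\leq h^0(p^jw)\quad\text{for }0\leq j<s,
\qquad\text{and}\qquad
\rho_s(\psi)\leq h^0(p^sw)-\gamma(w).
\]
\end{Lemma}

\begin{proof}
We claim the following for $0\leq t\leq s$. Suppose $x\in M_0$ and
$\varphi^tx=p^jy$ with $y\in M_t$ and $\bar y\neq0$. Then
\begin{equation}\label{eq:claim}
\bar y\in\varphi^{t-j}\Mbar_j\quad\text{if }j<t,
\qquad\text{and}\qquad
\bar y\in V_t\quad\text{if }j=t.
\end{equation}
This holds for $t=0$. Assume it for some $t\leq s$, and suppose that
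$\varphi^{t+1}x=p^jy$ with $\bar y\neq0$ and $j\leq\min(t+1,s)$. Write
$\varphi^tx=p^iz$ with $\bar z\neq0$. Then $i\leq j$ and $\varphi z=p^{j-i}y$. There
are four cases.
\begin{description}
\item[The case $i<t$] By \eqref{eq:claim}, $\bar z$ is a non-zero element of
$\varphi^{t-i}\Mbar_i\subset\Conj_0$. Corollary~\ref{cor:injective} gives
$\bar z\notin\Fil^1$, so $\varphi\bar z\neq0$. Hence $j=i$ and
$\bar y=\varphi\bar z\in\varphi^{t+1-j}\Mbar_j$.

\item[The case $i=j=t$] Here $\bar z\in V_t$, so
$\bar y=\varphi\bar z\in\varphi V_t\subset\varphi\Mbar_t$.

\item[The case $i=t$, $j=t+1$] Here $\bar z\in V_t$ and $\varphi z=py$, so
$\bar y\in V_{t+1}$ by Proposition~\ref{prop:key}(\ref{key2}).

\item[The case $i=j=t+1$] Here $\bar y=\varphi\bar z\in\Conj_0\subset V_{t+1}$.
\end{description}
For $t<s$ this completes the induction. For $t=s$ only the first two cases occur.
They show that $\bar y\in\varphi^{s+1-j}\Mbar_j$ if $j<s$, and that
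$\bar y\in\varphi V_s$ if $j=s$.

Now $\rho_j(\psi)$ is the dimension of the reduction of
$\{y\in M_{s+1}:p^jy\in\psi M_0\}$. The space $\varphi^{s+1-j}\Mbar_j$ has dimension
at most $h^0(p^jw)$. The space $\varphi V_s$ has the same dimension as the image of
$V_s$ in $\Mbar_s/\Fil^1$, which Proposition~\ref{prop:key}(\ref{key3}) bounds.
\end{proof}

\begin{Theorem}\label{thm:gap}
Let $\alpha$ be an exponent over $\F_{p^a}$ and let $w$ be a positive integer. Let
$I\subset\{0,\ldots,a-s-1\}$ be a non-empty set whose elements differ pairwise by
more than $s$, and suppose that $\alpha^{(t)}$ is small of weight $w$ for each
$t\in I$. Let $\ell\geq0$ be an integer with
\begin{equation}\label{eq:range}
\ell\leq h^0(p^sw)\qquad\text{and}\qquad
\ell\leq h^0(p^jw)+h^1(p^jw)\quad\text{for }0\leq j<s.
\end{equation}
Then for transversal $f$ over any finite extension of $\F_{p^a}$,
\[
\NP(f,\alpha)(\ell)\geq\HP(\alpha)(\ell)
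+\frac{|I|}{a}\big(\ell-h^0(p^sw)+\gamma(w)\big).
\]
\end{Theorem}

\begin{proof}
The sequence $\alpha^{(t)}$ has period $a$. If we replace $a$ by a multiple and
extend $I$ periodically, the ratio $|I|/a$ does not change. So we may assume that
$f$ is defined over $\F_{p^a}$ and that we are in the setting of
Section~\ref{ss:covers}.

By \eqref{eq:range}, we have $H_{p^jw}(\ell)=\max(0,\ell-h^0(p^jw))$ for $j<s$, and
$H_{p^sw}(\ell)=0$. For $t\in I$, apply Lemma~\ref{lem:divisors} to $\alpha^{(t)}$
and use \eqref{eq:nu}. This gives
\[
\nu_\ell(\varphi^{s+1}\mid M_t)\geq
\sum_{j=0}^sH_{w_{t+j}}(\ell)+\big(\ell-h^0(p^sw)+\gamma(w)\big).
\]
The intervals $[t,t+s]$ with $t\in I$ are disjoint and lie in $[0,a-1]$. Thus
$\varphi^a\mid M_0$ is a composite of these $|I|$ blocks and of single maps
$\varphi$, and Lemma~\ref{lem:nu} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
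Here $n=2$, $s=1$ and $a=2$. The exponent $\alpha$ is small of weight $w$, and
$\gamma(w)=\binom{p-1}{2}\binom{w+1}{2}$. By \eqref{eq:vanishing} and the residue
sequence
\begin{equation}\label{eq:residue}
0\to\Omega^1\to\Omega^1(\log D)\to\bigoplus_i\OO_{D_i}\to0,
\end{equation}
we have
\[
h^1(w)=-\chi(\Omega^1(-w))+r(w-1)=(w-1)(r-w-1).
\]
Substituting $r=w(p^2-1)$ gives
\[
h^0(w)+h^1(w)-h^0(pw)=1+\frac w2\big((p^2-3)w-(2p^2-3p+1)\big).
\]
For $w\geq2$ the expression in large parentheses is at least $3p-7>0$. So
\eqref{eq:range} holds for every $\ell\leq h^0(pw)=\binom{pw-1}{2}$. Apply
Theorem~\ref{thm:gap} with $I=\{0\}$ and $\ell=h^0(pw)$.
\end{proof}

\begin{Example}\label{ex:half}
Take $w=2$ in Theorem~\ref{thm:lines}. Then $h^0(2)=0$ and $h^1(2)\geq h^0(2p)$, so
the first side of $\HP(\alpha)$ has slope $1/2$ and horizontal length
$h^0(2p)=(p-1)(2p-1)$. Theorem~\ref{thm:gap} shows that the Newton polygon is
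strictly above this side at $\ell=h^0(2p)-\gamma(2)+1$. Hence at most
\[
h^0(2p)-\gamma(2)=\frac{(p-1)(p+4)}{2}
\]
reciprocal roots have slope $1/2$. For $p=3$ this is Example~\ref{ex:intro}. For
large $p$ it is about a quarter of the predicted number.
\end{Example}

\begin{Remark}
For hyperplanes, the side of slope zero is always generically attained. Take
$f_i=x_0+\lambda_ix_1+\cdots+\lambda_i^nx_n$. Then $S_k$ is the coefficient of $T^n$
in the $L$-function over $\F_{q^k}$ of the sum on $\PP^1$ with branch points
$\lambda_i$ and exponent $\alpha$ \cite[\S2.1]{Bla}. So the reciprocal roots on
$\PP^n$ are the products of $n$ of the reciprocal roots on $\PP^1$. For general
$\lambda_i$, Blache's theorem says that $\min_t(w_t-1)$ of the latter are units,
which gives $\min_th^0(w_t)$ units among the former.
\end{Remark}

\subsection{Proof of Proposition~\ref{prop:key}}\label{ss:keyproof}

Let $\alpha$ be small of weight $w$. For $0\leq t\leq s$, put
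\[
A_t=F^t_*K_t^0=F^t_*\OO(-p^tw).
\]
We use a twisted version of the sheaves of iterated closed forms from \cite{Ill79}.
Given a coherent subsheaf $Z\subset K_0^1$, define coherent subsheaves
$Z_t\subset F^t_*K_t^1$ as follows. Let $Z_0=Z$, and let $Z_{t+1}$ consist of the
closed forms in $F^{t+1}_*K_{t+1}^1$ whose image under $\Cartier$ lies in $Z_t$. For
$t\geq1$ the sheaf $Z_t$ contains the exact forms, so
\[
E_t(Z)=[A_t\xrightarrow{\ d\ }Z_t],
\]
placed in degrees $0$ and $1$, is a subcomplex of $F^t_*\tau_{\leq1}K_t$. It sits in
an exact sequence
\begin{equation}\label{eq:stupid}
0\to Z_t[-1]\to E_t(Z)\to A_t\to0,
\end{equation}
and by \eqref{eq:cartier} its cohomology sheaves are
\begin{equation}\label{eq:sheaves}
\HH^0(E_t(Z))\simeq A_{t-1},\qquad\HH^1(E_t(Z))\simeq Z_{t-1}.
\end{equation}

We need two choices of subsheaf. Let $D'$ be the sum of the $D_i$ with $d_i<n$, and
from now on put
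\[
Z=K_0^1=\Omega^1(\log D)(-w),\qquad Z'=\Omega^1(\log D')(-w).
\]
The following lemma rests on the semi-orthogonality of Beilinson's collection of
line bundles on $\PP^n$ \cite{Bei}.

\begin{Lemma}\label{lem:orthogonal}
Every morphism $E_s(Z')\to\OO(-w-n)$ in the derived category of $\PP^n$ is zero.
\end{Lemma}

\begin{proof}
Let $\mathcal T$ be the class of bounded complexes $E$ of coherent sheaves such that
$\Ext^i(E,\OO(-w-n))=0$ for all $i$. It is closed under shifts, and if it contains
two terms of an exact triangle then it contains the third. The bundles
$\OO(-1),\ldots,\OO(-n)$ have no cohomology, so
\[
\OO(-w-j)\in\mathcal T\qquad\text{for }0\leq j\leq n-1.
\]
By Lemma~\ref{lem:pushforward}, it follows that $A_t\in\mathcal T$ for $t<s$.

As $n\geq2$, the Euler sequence
\[
0\to\Omega^1(-w)\to\OO(-w-1)^{n+1}\to\OO(-w)\to0
\]
shows that $\Omega^1(-w)\in\mathcal T$. When $d_i<n$, the sequence
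\begin{equation}\label{eq:hypersurface}
0\to\OO(-w-d_i)\to\OO(-w)\to\OO_{D_i}(-w)\to0
\end{equation}
shows that $\OO_{D_i}(-w)\in\mathcal T$. The residue sequence for $D'$ now gives
$Z'_0\in\mathcal T$.

Suppose $Z'_{t-1}\in\mathcal T$ with $1\leq t\leq s$. Then $E_t(Z')\in\mathcal T$ by
\eqref{eq:sheaves}. If $t<s$, then \eqref{eq:stupid} also gives $Z'_t\in\mathcal T$.
By induction, $E_s(Z')\in\mathcal T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $V_0=\Mbar_0$, and for $1\leq t\leq s$ let $V_t$ be the image of $H^n(E_t(Z))$
in $\Mbar_t$. For $t<s$ there is an exact sequence of complexes
\[
0\to E_{t+1}(Z)\to F^{t+1}_*\tau_{\leq1}K_{t+1}
\xrightarrow{\ \Cartier\ }(F^t_*K_t^1/Z_t)[-1]\to0.
\]
Taking cohomology, we find that
\begin{equation}\label{eq:V}
V_{t+1}=\{v\in\Conj_1\Mbar_{t+1}:
\Cartier(v)\in H^{n-1}(K_t^1)\text{ comes from }H^{n-1}(Z_t)\}.
\end{equation}
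This proves (\ref{key1}).

Let $z$ and $y$ be as in (\ref{key2}), so that $\bar z\in V_t\cap\Fil^1$. We claim
that the class of $\bar z$ in $H^{n-1}(K_t^1)$ comes from $H^{n-1}(Z_t)$. For $t=0$
this holds because $Z_0=K_0^1$. For $t\geq1$, lift $\bar z$ to $H^n(E_t(Z))$. The
lift maps to zero in $H^n(A_t)=\Mbar_t/\Fil^1$, so by \eqref{eq:stupid} it comes from
$H^{n-1}(Z_t)$, as claimed. By Theorem~\ref{thm:mazur}, $\bar y$ lies in $\Conj_1$
and $\Cartier(\bar y)$ is the class of $\bar z$. Thus \eqref{eq:V} gives
$\bar y\in V_{t+1}$.

For (\ref{key3}), let $Q$ be the sum of the copies of $\OO(-w-n)$ in the
decomposition of $A_s$ from Lemma~\ref{lem:pushforward}. The projection $A_s\to Q$
makes $H^n(Q)$ a quotient of $H^n(A_s)=\Mbar_s/\Fil^1$, of dimension
\[
\binom{p^s-1}{n}\binom{w+n-1}{n}.
\]
By Lemma~\ref{lem:orthogonal}, the composite $E_s(Z')\to E_s(Z)\to A_s\to Q$ is zero
on cohomology. The Cartier operator identifies $Z_{t+1}/Z'_{t+1}$ with $Z_t/Z'_t$, so
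\[
E_s(Z)/E_s(Z')\simeq(Z/Z')[-1]\simeq\bigoplus_{i:\,d_i\geq n}\OO_{D_i}(-w)[-1].
\]
Hence the image of $V_s$ in $H^n(Q)$ has dimension at most
\[
\sum_{i:\,d_i\geq n}\dim H^{n-1}(\OO_{D_i}(-w))
=\sum_{i:\,d_i\geq n}\left(\binom{w+d_i-1}{n}-\binom{w-1}{n}\right),
\]
where we have used \eqref{eq:hypersurface}. So this image has codimension at least
$\gamma(w)$ in $H^n(Q)$. The same is then true of the image of $V_s$ in
$\Mbar_s/\Fil^1$.
\end{proof}

\section{General Exponents}\label{sec:general}

To apply Theorem~\ref{thm:gap} to a typical exponent, we check that its numerical
hypotheses hold when $r$ is large. We then count the $t$ for which $\alpha^{(t)}$ is
small.

\subsection{Adding Hypersurfaces}

\begin{Lemma}\label{lem:r0}
Given $p$, $n$ and $B$, there are integers $w_*\geq n$ and
$r_0>\max(B,2(w_*+n)p^s)$ with the following property. If $r\geq r_0$ and
$\sum_{d_i\geq n}d_i\leq B$, then for every $w$ with $w_*\leq w<w_*+n$ we have
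$\gamma(w)\geq1$, and $\ell=h^0(p^sw)$ satisfies \eqref{eq:range}. When $B=0$ we may
take $w_*=n$.
\end{Lemma}

\begin{proof}
The first term of \eqref{eq:gamma} is positive for $w>0$ and is a polynomial of
degree $n$ in $w$. The second is a polynomial of smaller degree, and for given $B$
there are only finitely many possibilities for it. So we can choose $w_*\geq n$ such
that $\gamma(w)\geq1$ for all $w\geq w_*$. When $B=0$ the second term is absent.

For $v\geq n$, the group $H^{n-1}(\OO_{D_i}(-v))$ is dual to
$H^0(\OO_{D_i}(v+d_i-n-1))$ and is therefore non-zero. By \eqref{eq:residue},
\[
h^1(v)\geq r-\dim H^n(\PP^n,\Omega^1(-v)).
\]
Neither the last term nor $h^0(p^sw)$ depends on $D$, and only finitely many values
$v=p^jw$ are involved. So \eqref{eq:range} holds once $r$ is large.
\end{proof}

We take this $r_0$ as $r_0(p,n,B)$, with $w_*=n$ when $B=0$.

\begin{proof}[Proof of Corollary~\ref{cor:covers}]
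As $mn\geq r$, we can write $mn=c_1+\cdots+c_r$ with positive integers
$c_i\leq\lceil mn/r\rceil\leq2mn/r$. Put $\alpha_i=c_i/m$. Then
$\alpha_i\leq2n/r<p^{-s}$, so $\alpha$ is a small exponent of weight $n$ over any
$\F_{p^a}$ with $m\mid p^a-1$. Smallness forces $a>s$. By Lemma~\ref{lem:r0},
Theorem~\ref{thm:gap} applies with $I=\{0\}$ and gives
$\NP(f,\alpha)\neq\HP(\alpha)$. Since $m\alpha\in\Z^r$, the function $L(T,f,\alpha)$
is the $L$-function of a character of the given cover.
\end{proof}

\subsection{Counting Digits}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the compact group
\[
\Gamma=\Big\{\alpha\in(\R/\Z)^r:\sum d_i\alpha_i=0\Big\}.
\]
The exponents over $\F_q$ are the $(q-1)$-torsion points of $\Gamma$ with no zero
entry. The torsion points having a zero entry make up a proportion $O(1/q)$, so we
may choose $\alpha$ uniformly among all $(q-1)$-torsion points.

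Let $b=\gcd(d_1,\ldots,d_r)$. It is prime to $p$, and $b<n$ because $r>B$ forces some
$d_i<n$. The vector $(d_i/b)_i$ is primitive, so an integral change of coordinates
gives an isomorphism
\[
\Gamma\simeq(\R/\Z)^{r-1}\times\tfrac1b\Z/\Z,\qquad
\alpha\mapsto(\beta,c),\quad c=\sum(d_i/b)\alpha_i.
\]
For each $c$, choose $w(c)$ with $w_*\leq w(c)<w_*+n$ and $w(c)/b\equiv c\pmod\Z$.
The point of $\Gamma$ whose entries all equal $w(c)/\sum d_i$ lies in the component
indexed by $c$. It is small because $r>(w_*+n)p^s$. All nearby points of $\Gamma$ are
also small of weight $w(c)$.

We can therefore choose an integer $u>s$ with $p^u\equiv1\pmod b$, and for each $c$ a
closed cube $\Delta_c\subset(\R/\Z)^{r-1}$ of side $p^{-u}$ with vertices in
$p^{-u}\Z^{r-1}$, such that every point of $\Delta_c\times\{c\}$ is small of weight
$w(c)$. Note that $\beta$ lies in $\Delta_c$ as soon as the first $u$ base $p$ digits
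of its entries take certain prescribed values.

Fix $c$, and let $\beta$ be a uniformly random $(q-1)$-torsion point. Each entry of
$\beta$ has a base $p$ expansion of period $a$. Up to an error $O(1/q)$ in total
variation, the $a(r-1)$ digits in one period are independent and uniformly
distributed. Multiplication by $p^u$ shifts the digits by $u$ places and fixes $c$.
Divide the first $u\lfloor a/u\rfloor$ places into blocks of length $u$, numbered by
$k=0,1,\ldots$. Whenever block $k$ has the prescribed digits, $\alpha^{(ku)}$ is
small of weight $w(c)$.

For independent uniform digits these events are independent, each of probability
$\kappa=p^{-u(r-1)}$. By the law of large numbers, at least $\kappa a/(2u)$ of them
occur with probability tending to $1$ as $a\to\infty$. When this happens, let $I$ be
the set of the corresponding indices $ku$. As $u>s$, the set $I$ satisfies the
hypotheses of Theorem~\ref{thm:gap}. By Lemma~\ref{lem:r0} we may take
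$\ell=h^0(p^sw(c))$, and we obtain
\[
\NP(f,\alpha)(\ell)-\HP(\alpha)(\ell)\geq\frac{|I|}{a}\,\gamma(w(c))
\geq\frac{\kappa}{2u}
\]
for every transversal $f$. This proves the theorem with $\epsilon=\kappa/(2u)$.
\end{proof}

\begin{thebibliography}{Wan04}

\bibitem[AS89]{AS89}
A.~Adolphson and S.~Sperber,
\emph{Exponential sums and Newton polyhedra: cohomology and estimates},
Ann. of Math. (2) \textbf{130} (1989), 367--406.

\bibitem[AS93]{AS93}
A.~Adolphson and S.~Sperber,
\emph{Twisted exponential sums and Newton polyhedra},
J. Reine Angew. Math. \textbf{443} (1993), 151--177.

\bibitem[AS11]{AS11}
A.~Adolphson and S.~Sperber,
\emph{$p$-adic estimates for multiplicative character sums},
preprint (2011), arXiv:1103.5513.

\bibitem[Bei78]{Bei}
A.~A.~Beilinson,
\emph{Coherent sheaves on $\PP^n$ and problems of linear algebra},
Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BO78]{BO}
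P.~Berthelot and A.~Ogus,
\emph{Notes on crystalline cohomology},
Princeton University Press, Princeton, 1978.

\bibitem[Bla26]{Bla}
R.~Blache,
\emph{Generic ordinarity for abelian coverings of the projective line},
preprint (2026), arXiv:2607.21033.

\bibitem[Bou01]{Bou}
I.~I.~Bouw,
\emph{The $p$-rank of ramified covers of curves},
Compositio Math. \textbf{126} (2001), 295--322.

\bibitem[Del73]{Del}
P.~Deligne,
\emph{Cohomologie des intersections compl\`etes},
SGA 7 II, Expos\'e XI, Lecture Notes in Math., vol.~340, Springer, Berlin, 1973.

\bibitem[Dol13]{Dol}
J.~Dollarhide,
\emph{On the $L$-function of multiplicative character sums},
Trans. Amer. Math. Soc. \textbf{365} (2013), 1637--1668.

\bibitem[Har70]{Har}
R.~Hartshorne,
\emph{Ample subvarieties of algebraic varieties},
Lecture Notes in Math., vol.~156, Springer, Berlin, 1970.

\bibitem[Ill79]{Ill79}
L.~Illusie,
\emph{Complexe de de Rham--Witt et cohomologie cristalline},
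Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem[Ill90]{Ill90}
L.~Illusie,
\emph{Ordinarit\'e des intersections compl\`etes g\'en\'erales},
The Grothendieck Festschrift, Vol.~II, Progr. Math., vol.~87, Birkh\"auser, Boston, 1990.

\bibitem[Kat79]{Kat79}
N.~M.~Katz,
\emph{Slope filtration of $F$-crystals},
Ast\'erisque \textbf{63} (1979), 113--163.

\bibitem[Kat02]{Kat02}
N.~M.~Katz,
\emph{Estimates for nonsingular multiplicative character sums},
Int. Math. Res. Not. (2002), no.~7, 333--349.

\bibitem[LMS23]{LMS}
Y.~Lin, E.~Mantovan and D.~Singhal,
\emph{Abelian covers of $\PP^1$ of $p$-ordinary Ekedahl--Oort type},
arXiv:2303.13350.

\bibitem[Maz72]{Maz72}
B.~Mazur,
\emph{Frobenius and the Hodge filtration},
Bull. Amer. Math. Soc. \textbf{78} (1972), 653--667.

\bibitem[Maz73]{Maz73}
B.~Mazur,
\emph{Frobenius and the Hodge filtration (estimates)},
Ann. of Math. (2) \textbf{98} (1973), 58--95.

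\bibitem[Ren20]{Ren}
R.~Ren,
\emph{Generic Newton polygon for exponential sums in $n$ variables with parallelotope base},
Amer. J. Math. \textbf{142} (2020), 1595--1639.

\bibitem[Wan93]{Wan93}
D.~Wan,
\emph{Newton polygons of zeta functions and $L$ functions},
Ann. of Math. (2) \textbf{137} (1993), 249--293.

\bibitem[Wan04]{Wan04}
D.~Wan,
\emph{Variation of $p$-adic Newton polygons for $L$-functions of exponential sums},
Asian J. Math. \textbf{8} (2004), 427--471.

\end{thebibliography}

\end{document}
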